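# The Phong–Sturm geodesic ray from the local maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Phong and Sturm's theorem that the Bergman rays of a test configuration converge to a weak geodesic ray. The limit is a Siciak extremal function. One domination principle for such functions, proved with polynomial hulls in $\mathbb C^m$, gives both the initial condition and the Monge–Ampère equation. The proof needs no Bergman kernel expansion, no energy functional and no analysis at the central fibre.

## 1. Introduction

Let $X$ be a connected compact complex manifold of dimension $n$. Let $L$ be a very ample line bundle with a metric $h_0$ of curvature $\omega=-dd^c\log h_0>0$, where $dd^c=\frac i2\partial\bar\partial$. For $s\in R_k=H^0(X,L^k)$, write $|s|$ for the pointwise norm and $\|s\|^2=\int_X|s|^2\omega^n$.

A *test configuration* is a flat projective $\mathbb C^*$-equivariant family $(\mathcal X,\mathcal L)\to\mathbb C$, with $\mathcal L$ relatively ample, whose fibre over $1$ is $(X,L)$. No regularity of $\mathcal X$ or of the central fibre $X_0$ is assumed. It gives an orthonormal basis $(s_\alpha)$ of each $R_k$, with integer weights $\eta_\alpha$; we recall the construction in §3. If $\bar\eta_k$ is the mean of these weights, the *Bergman ray* is
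$$\phi(t;k)=\frac1k\log\Big(k^{-n}\sum_\alpha e^{2t(\eta_\alpha-\bar\eta_k)}|s_\alpha|^2\Big),\qquad t\le0 .$$
We put $t=\log|w|$ and regard rays as functions on $M=X\times\{0<|w|\le1\}$. We keep the symbols $L$ and $\omega$ for their pullbacks. A star denotes upper semicontinuous (usc) regularization on $M$, and psh means plurisubharmonic.

**Theorem 1** (Phong–Sturm [PS1, Theorem 1]). *The function*
$$\phi_t=\lim_{k\to\infty}\Big(\sup_{l\ge k}\phi(t;l)\Big)^*$$
*is a weak geodesic ray emanating from $h_0$. That is, $\phi$ is locally bounded on $M$, it is $\omega$-psh with $(\omega+dd^c\phi)^{n+1}=0$ in the interior of $M$, and $\phi_t\to\phi_0=0$ uniformly as $t\to0$.*

### Earlier proofs

Phong and Sturm show that the $k$-th Bergman ray has Monge–Ampère mass $O(1/k)$. This uses the Tian–Yau–Zelditch expansion, Donaldson's asymptotics for the moment matrix, the Zhang–Paul formula for the Chow norm, and Mumford's formula for the Chow weight. They then pass to the limit, with separate arguments near $|w|=1$ and near $w=0$.

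Ross and Witt Nyström [RWN, Theorem 9.2] gave a second proof, which covers bounded multiplicative filtrations. They construct a concave curve of singular metrics and locate the support of their non-pluripolar Monge–Ampère measures. They then show that the Aubin–Mabuchi energy is linear along the Legendre transform of the curve. Their correspondence was refined in [D1, DX]. It is the route taken in the recent accounts [D2, X], and it gives the simplest earlier proof that I know.

The ray was also identified in [PS2] with the $C^{1,\alpha}$ solution of a Dirichlet problem on a resolution of $\mathcal X$. That identification uses the mass estimate of [PS1].

### What is new

The contribution is the proof. We identify the limit with the extremal function of $X\times S^1$ for the algebra $\bigoplus_kH^0(\mathcal X,\mathcal L^k)$. Proposition 3 then gives both the initial condition and the equation. The only sections we construct are polynomials in sections already defined on $\mathcal X$. They extend over $X_0$ automatically, so its singularities play no role. The complete argument is in §§2–3, and it applies to filtrations as well.

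The ingredients have classical sources. Extremal functions are due to Siciak [Si]. Their use for graded algebras of sections, together with Fekete's lemma, appears in [RWN, Hi, F]. Lemma 2 is a form of Rossi's local maximum principle [Ro], and deducing it from psh hulls is Rosay's idea [Ry]. Step 3 of §3 is the analogue of a theorem of Sadullaev [Sa] on affine varieties. We prove everything we need from these sources.

### Results used

The polynomial hull $\widehat K$ of a compact set $K\subset\mathbb C^m$ consists of the points $z$ such that $|P(z)|\le1$ for every polynomial $P$ with $|P|\le1$ on $K$. Besides elementary facts about psh functions and ample line bundles, we use three textbook theorems.

* **(O)** (Oka; see [Hö, Theorem 4.3.4].) If $g$ is psh on $\mathbb C^m$, then $g\le\max_Kg$ on $\widehat K$. The appendix recalls the short proof.
* **(D)** [BT1] Let $B\subset\mathbb C^m$ be a ball and $f\in C(\partial B)$. There is a largest function $g\in C(\overline B)$ that is psh in $B$ and at most $f$ on $\partial B$. It satisfies $g|_{\partial B}=f$ and $(dd^cg)^m=0$.
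* **(C)** [BT2] If locally bounded psh functions $g_j$ increase almost everywhere to a locally bounded psh function $g$, then $(dd^cg_j)^m\to(dd^cg)^m$ weakly.

## 2. A domination principle

**Lemma 2.** *Let $K\subset\mathbb C^m$ be compact. Let $Z\subset\mathbb C^m$ be a locally closed complex submanifold such that $Z\cap\widehat K$ is open in $\widehat K$, and let $u$ be psh on $Z$. If*
$$Q=\{z\in Z\cap\widehat K:\ u(z)\ge0\}$$
*is compact and disjoint from $K$, then $u\le0$ on $Z\cap\widehat K$.*

*Proof.* Suppose not. For small $\varepsilon>0$, the function $u+\varepsilon|z|^2$ then attains its maximum over $Z\cap\widehat K$ at a point $p\in Q$. Extend $u$ to a psh function near $p$ in $\mathbb C^m$ by composing it with a local holomorphic retraction onto $Z$. Take a small ball $U$ centred at $p$, with $\overline U\cap K=\emptyset$ and $\overline U\cap\widehat K\subset Z$. The function
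$$g=u+\varepsilon|z|^2-\varepsilon|z-p|^2+c$$
is psh near $\overline U$, since $g-u$ is affine. By the choice of $p$, we can fix the constant $c$ so that $g(p)>0$ and $g<0$ on $\widehat K\cap\partial U$.

The compact set $\{g\ge0\}\cap\partial U$ misses $\widehat K$. So there are polynomials $P_1,\dots,P_j$ such that $\sigma=\log\max(1,|P_1|,\dots,|P_j|)$ vanishes on $K$ and is positive on that set. For large $b$ we have $b\sigma>g$ on $\partial U$. The function equal to $\max(g,b\sigma)$ in $U$ and to $b\sigma$ elsewhere is therefore psh on $\mathbb C^m$. It vanishes on $K$ and is positive at $p\in\widehat K$, contradicting (O). ∎

Let $Y$ be a smooth quasi-projective variety, and let $L\to Y$ be an algebraic line bundle with a smooth metric of curvature $\omega$. Let $\mathcal A=\bigoplus\mathcal A_k$ be a graded algebra of algebraic sections of the powers $L^k$. Assume that finitely many elements of $\mathcal A_1$ embed $Y$ as a locally closed subvariety of a projective space. For a nonempty compact set $E\subset Y$, define the *extremal function* $V:Y\to(-\infty,+\infty]$ by
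$$V=\sup_{k\ge1}V_k,\qquad V_k=\sup\Big\{\tfrac1k\log|S|^2:\ S\in\mathcal A_k,\ |S|\le1\text{ on }E\Big\}.\tag{1}$$

**Proposition 3.** *Let $B\Subset Y$ be open, and let $v:\overline B\to\mathbb R$ be usc on $\overline B$ and $\omega$-psh in $B$. If $v\le V$ on $\partial B$ and $v\le0$ on $E\cap B$, then $v\le V$ in $B$.*

The sets $\partial B$ and $E\cap B$ may be empty.

*Proof.* By subtracting an arbitrarily small constant from $v$, we may assume that both inequalities in the hypothesis are strict. Using the compactness of $\partial B$ and raising sections to a common degree $k$, we find $S_0,\dots,S_N\in\mathcal A_k$ with
$$|S_i|\le1\ \text{ on }E,\qquad kv<\max_i\log|S_i|^2\ \text{ on }\partial B.\tag{2}$$
Add to this list small multiples of the monomials of degree $k$ in the sections that embed $Y$. Then (2) still holds, and $S=(S_0,\dots,S_N)$ embeds $Y$ in $\mathbb P^N$.

Let $\Gamma\subset\mathbb C^{N+1}\setminus\{0\}$ be the cone over $Y$, with projection $\pi:\Gamma\to Y$. On $\Gamma$ put
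$$\ell(z)=\log|z|^2-\log\sum_i|S_i(\pi z)|^2 .$$
Then $dd^c\ell=k\pi^*\omega$, and every homogeneous polynomial $P$ of degree $d$ satisfies
$$|P(z)|^2=e^{d\ell(z)}\,|P(S)(\pi z)|^2 .\tag{3}$$

We apply Lemma 2 to
$$K=\{z\in\pi^{-1}(E):\ell(z)=0\},\qquad Z=\pi^{-1}(B),\qquad u=\ell+k\,v\circ\pi .$$
The function $u$ is psh on $Z$. The hull $\widehat K$ lies in the Zariski closure of $\Gamma$, in which $Z$ is an open subset. So $Z\cap\widehat K$ is open in $\widehat K$.

By (2) and (3), $K$ lies in the closed unit polydisc, and hence so does $\widehat K$. The same formulas then give
$$u<\max_i\log|z_i|^2\le0\quad\text{on }\widehat K\cap\pi^{-1}(\partial B).$$
Moreover, $u$ is usc on $\pi^{-1}(\overline B)$ and tends to $-\infty$ as $z\to0$. Hence $Q$ is compact. It misses $K$, because $v<0$ on $E\cap B$. The lemma gives
$$u\le0\quad\text{on }Z\cap\widehat K.\tag{4}$$

Suppose now that $V(y)<v(y)$ for some $y\in B$. Choose $z\in\pi^{-1}(y)$ with
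$$-kv(y)<\ell(z)<-kV(y).$$
Then $u(z)>0$ and $\theta:=e^{(\ell(z)+kV(y))/2}<1$.

Let $P$ be a polynomial with $|P|\le1$ on $K$. Since $K$ is invariant under multiplication by unit scalars, Cauchy's inequalities show that each homogeneous part $P_d$ satisfies $|P_d|\le1$ on $K$. For $d\ge1$, the section $P_d(S)\in\mathcal A_{kd}$ is thus a competitor in (1), and (3) gives $|P_d(z)|\le\theta^d$. Hence $|P(z)|\le(1-\theta)^{-1}$. Applying this to all powers of $P$ gives $|P(z)|\le1$. So $z\in\widehat K$, contradicting (4). ∎

## 3. Proof of Theorem 1

### The bases and weights

The $\mathbb C^*$-action $\rho$ identifies $Y=X\times\mathbb C^*$ with $\mathcal X\setminus X_0$ by $(x,w)\mapsto\rho(w)x$. It also identifies $L$ with $\mathcal L$ there. Let $\mathcal A_k\subset R_k[w,w^{-1}]$ be the image of $H^0(\mathcal X,\mathcal L^k)$.

This is a $\mathbb C[w]$-module, it is invariant under $w\mapsto\tau w$, and $\mathcal A_k[w^{-1}]=R_k[w,w^{-1}]$. Hence
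$$\mathcal A_k=\bigoplus_{j\in\mathbb Z}w^jF_jR_k$$
for an increasing exhaustive filtration $F_j$ of $R_k$.

Since $\mathcal L$ is relatively ample, the algebra $\mathcal A$ is generated over $\mathbb C[w]$ by finitely many elements $w^{j_i}f_i$, with $f_i\in R_{d_i}$ and $d_i\ge1$. Put $C=\max|j_i|$. Then $F_jR_k=0$ for $j<-Ck$, and $F_{Ck}R_k=R_k$.

Choose an orthonormal basis of each orthogonal complement $F_jR_k\ominus F_{j-1}R_k$, and give its elements weight $j$. Together they form an orthonormal basis $(s_\alpha)$ of $R_k$ with
$$\mathcal A_k=\bigoplus_\alpha\mathbb C[w]\,w^{\eta_\alpha}s_\alpha,\qquad|\eta_\alpha|\le Ck.\tag{5}$$
These are Phong and Sturm's bases and weights: the $w^{\eta_\alpha}s_\alpha$ are the homogeneous coordinates of their equivariant embedding of $\mathcal X$ (compare [PS2, §2.2]). The smooth $\omega$-psh function
$$u_k=\frac1k\log\sum_\alpha|w^{\eta_\alpha}s_\alpha|^2$$
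does not depend on the choice of orthonormal basis satisfying (5).

The subspace $w^CR_1+w^{C+1}R_1$ of $\mathcal A_1$ gives a Segre embedding of $Y$. So §2 applies. Let $V_k$ and $V$ be the functions (1) for $E=X\times\{|w|=1\}$.

### Step 1. $u_k\to V$ pointwise on $M$

On a coordinate ball of radius comparable to $1/k$, the local weight of $h_0^k$ has bounded oscillation. The sub-mean value inequality therefore gives
$$\sup_X|s|^2\le C_1k^{2n}\|s\|^2\qquad(s\in R_k).$$
Take $C_1\ge\max(1,\int_X\omega^n)$ and put $\varepsilon_k=\frac1k\log(C_1k^{2n})$. We claim that
$$|u_k-V_k|\le\varepsilon_k\quad\text{on }M.\tag{6}$$

Given $y\in M$, choose a unit vector $(c_\alpha)$ such that $S=\sum c_\alpha w^{\eta_\alpha}s_\alpha$ satisfies $|S(y)|^2=e^{ku_k(y)}$. When $|w|=1$ we have $\|S(\cdot,w)\|=1$, so $|S|^2\le e^{k\varepsilon_k}$ on $E$. Thus $V_k(y)\ge u_k(y)-\varepsilon_k$.

Conversely, let $S=\sum f_\alpha(w)w^{\eta_\alpha}s_\alpha\in\mathcal A_k$ satisfy $|S|\le1$ on $E$. For $|w|=1$,
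$$\sum_\alpha|f_\alpha(w)|^2=\|S(\cdot,w)\|^2\le C_1 .$$
The $f_\alpha$ are polynomials, so the maximum principle gives $\sum|f_\alpha|^2\le C_1$ for $|w|\le1$. By Cauchy–Schwarz, $|S|^2\le C_1e^{ku_k}$ on $M$. This proves (6).

Multiplying sections shows that $(k+l)V_{k+l}\ge kV_k+lV_l$. By Fekete's lemma $V_k\to V$ pointwise, and so $u_k\to V$ on $M$.

### Step 2. The initial condition

By definition $V(x,1)\le0$. For the reverse inequality, apply Proposition 3 to the variety $X$ and the algebra $\bigoplus R_k$, with $E=B=X$ and $v=0$. For each $x\in X$ and $\delta>0$, it gives $k$ and $s\in R_k$ with $|s|\le1$ on $X$ and $|s(x)|^2\ge e^{-k\delta}$. Since $w^{Ck}s\in\mathcal A_k$, we get $V(x,1)=0$.

By (5), $|u_k(x,w)-u_k(x,1)|\le2C|t|$. Letting $k\to\infty$ gives
$$-2C|t|\le V\le V^*\le2C|t|\quad\text{on }M.\tag{7}$$

### Step 3. The Monge–Ampère equation

By Step 1, the continuous $\omega$-psh functions $v_j=\max_{k\le j}(u_k-\varepsilon_k)$ increase to $V$ on $M$. So $V^*$ is $\omega$-psh in the interior of $M$ and equals $V$ almost everywhere.

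Let $B$ be a small coordinate ball in the interior of $M$. Using a local potential for $\omega$, let $\tilde v_j$ be the solution given by (D) of
$$(\omega+dd^c\tilde v_j)^{n+1}=0\ \text{ in }B,\qquad\tilde v_j=v_j\ \text{ on }\partial B.$$
By (D), $v_j\le\tilde v_j\le\tilde v_{j+1}$. By Proposition 3, $\tilde v_j\le V$. Hence $\tilde v_j$ increases to $V$ in $B$, and (C) gives $(\omega+dd^cV^*)^{n+1}=0$ there.

### Step 4. The normalization

Put $a_k=\bar\eta_k/k\in[-C,C]$ and $a=\limsup a_k$. We have
$$\phi(t;k)=u_k+2a_k|t|-\tfrac nk\log k .$$
By Step 1,
$$V+2a|t|\ \le\ \sup_{l\ge k}\phi(t;l)\ \le\ V+2|t|\sup_{l\ge k}a_l+\sup_{l\ge k}\varepsilon_l .$$
Regularizing and letting $k\to\infty$ gives
$$\phi=V^*-2a\log|w| .\tag{8}$$
Since $\log|w|$ is pluriharmonic, Step 3 shows that $\phi$ is $\omega$-psh and solves the equation. By (7), $|\phi_t|\le4C|t|$. This proves Theorem 1. ∎

**Remark (filtrations and real weights).** Steps 1–4 use only that $\mathcal A$ is a graded algebra satisfying (5). Consider any multiplicative real filtration of $\bigoplus R_k$ whose weights satisfy $|\eta_\alpha|\le Ck$, with $C$ an integer. The algebra $\bigoplus_{k,j}w^jF_jR_k$ satisfies (5) with weights $\lceil\eta_\alpha\rceil$, and this rounding changes $\phi(t;k)$ by at most $2|t|/k$. So the theorem holds for all such filtrations, as in [RWN].

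This includes the extension to Hermitian endomorphisms of $R_1$ remarked on in [PS1]. There $R_1$ generates the section ring, and $F_\lambda R_k$ is spanned by the products of $k$ eigenvectors whose eigenvalues have sum at most $\lambda$.

## 4. Continuity and non-triviality

This section is not needed for Theorem 1. It recovers two further known properties of the ray, without resolving singularities. Continuity and the bound (9) below are proved in [PS2] on a resolution. Non-triviality is [PS1, Theorem 2].

**Theorem 4.** *The ray $\phi$ of a test configuration is continuous on $M$. If $\mathbb C^*$ moves some point of $X_0$, then $\max_X\phi_t-\min_X\phi_t\to\infty$ as $t\to-\infty$.*

The proof in [PS1, §5] takes "non-trivial action" to mean $N_2(T)>0$, where $N_2(T)$ is the $L^2$ norm on $X_0$ of the centred Hamiltonian of the action. That condition implies ours. Indeed, if every point is fixed, then the connected set $X_0$ lies in a single weight space, where the Hamiltonian is constant.

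*Proof.* Fix $r$ such that $\mathcal A_r$ generates $\bigoplus_d\mathcal A_{rd}$ over $\mathbb C[w]$ and its basis $S_\alpha=w^{\eta_\alpha}s_\alpha$ embeds $\mathcal X$ in $\mathbb P^N\times\mathbb C$. We first show that
$$V-u_r\ \text{ is bounded on }M.\tag{9}$$
The lower bound follows from (6).

Let $\mathcal C\subset\mathbb C^{N+1}\times\mathbb C$ be the affine cone over $\mathcal X$. By flatness it is irreducible of dimension $n+2$. Since $\dim X_0=n$, there is a linear map $p:\mathbb C^{N+1}\to\mathbb C^{n+1}$ whose kernel meets the cone over $X_0$ only at $0$. By compactness, there are $c>1$ and $\delta\in(0,1)$ with
$$c^{-1}|z|\le|p(z)|\le c|z|\quad\text{on }\mathcal C\cap\{|w|\le\delta\}.$$
By (7), $V-u_r$ has a finite upper bound $b$ on $\{\delta\le|w|\le1\}$.

Let $S\in\mathcal A_{rd}$ satisfy $|S|\le1$ on $E$. Write $S=P(S_0,\dots,S_N,w)$, where the polynomial $P(z,w)$ is homogeneous of degree $d$ in $z$. If $(z,w)\in\mathcal C$ lies over $y\in Y$, then
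$$|P(z,w)|^2=|z|^{2d}\,|S(y)|^2e^{-rd\,u_r(y)} .$$
Take $(z_0,w_0)\in\mathcal C$ with $|z_0|=1$ and $0<|w_0|<\delta$. The analytic set
$$\{(z,w)\in\mathcal C:\ p(z)=p(z_0),\ |w|<\delta\}$$
has no isolated points, since it is cut out by $n+1$ equations. On it $|z|\le c^2$, and its boundary lies in $\{|w|=\delta\}$. The maximum principle gives $|P(z_0,w_0)|^2\le c^{4d}e^{rdb}$. Thus $V_{rd}-u_r\le b+\frac4r\log c$ on $M$. Letting $d\to\infty$ proves (9).

*Continuity.* By (9), $V^*-V$ is bounded. So for $\varepsilon>0$ and all large $T$, we have $V^*+\varepsilon t\le V$ at $t=-T$. By (7) this also holds at $t=0$, and Proposition 3 gives it for $-T<t<0$. Letting $T\to\infty$ and then $\varepsilon\to0$ yields $V^*=V$. Since $V$ is lower semicontinuous by (1), it is continuous. By (8), so is $\phi$.

*Non-triviality.* Let $\eta$ be the least weight in $R_r$. Suppose that the $s_\alpha$ of weight $\eta$ have no common zero. Whenever $\eta_\beta>\eta$, we then have $|z_\beta|\le c'|w||z|$ on $\mathcal C\cap\{0<|w|\le1\}$, for a constant $c'$. Since $Y$ is dense in $\mathcal X$, these coordinates $z_\beta$ vanish at every point of $X_0$. The action $z_\alpha\mapsto\tau^{\eta_\alpha}z_\alpha$ therefore fixes every point of $X_0$.

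So if some point moves, the $s_\alpha$ of weight $\eta$ have a common zero $x_0$. If $x_1$ is not a common zero, then
$$u_r(x_1,w)-u_r(x_0,w)\ge\frac{2|t|}r-O(1).$$
By (8) and (9), the same bound holds for $\phi_t(x_1)-\phi_t(x_0)$. ∎

## Appendix. The standard proof of (O)

Hörmander's estimate [Hö, Theorem 4.4.2] says the following. If $\psi$ is psh on $\mathbb C^m$ and $\beta$ is a $\bar\partial$-closed $(0,1)$-form with $\int|\beta|^2e^{-\psi}<\infty$, then $\bar\partial f=\beta$ has a solution with
$$\int|f|^2e^{-\psi}(1+|z|^2)^{-2}\le\int|\beta|^2e^{-\psi}.$$

Suppose that $g(p)>\max_Kg$. After adding a constant and mollifying, we may assume that $g$ is smooth and $g(p)>0>\max_Kg$. Choose $\chi\in C_c^\infty(\{g>0\})$ equal to $1$ near $p$. Let $f_j$ be the solution for $\beta=\bar\partial\chi$ and $\psi=jg+m\log|z-p|^2$. The right side of the estimate tends to $0$ as $j\to\infty$.

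Since $e^{-\psi}$ is not integrable at $p$, we have $f_j(p)=0$. So the entire functions $\chi-f_j$ equal $1$ at $p$. They tend to $0$ in $L^2_{\rm loc}(\{g<0\})$, and hence uniformly on $K$. A Taylor polynomial of one of them shows that $p\notin\widehat K$. ∎

## References

[BT1] E. Bedford, B. A. Taylor, *The Dirichlet problem for a complex Monge–Ampère equation*, Invent. Math. 37 (1976), 1–44.

[BT2] E. Bedford, B. A. Taylor, *A new capacity for plurisubharmonic functions*, Acta Math. 149 (1982), 1–40.

[D1] T. Darvas, *Weak geodesic rays in the space of Kähler potentials and the class $\mathcal E(X,\omega)$*, J. Inst. Math. Jussieu 16 (2017), 837–858.

[D2] T. Darvas, *A decade of metric geometry in the space of Kähler metrics*, arXiv:2604.18981.

[DX] T. Darvas, M. Xia, *The closures of test configurations and algebraic singularity types*, Adv. Math. 397 (2022), 108198.

[F] S. Finski, *Submultiplicative norms and filtrations on section rings*, arXiv:2210.03039.

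[Hi] T. Hisamoto, *On the limit of spectral measures associated to a test configuration*, arXiv:1211.2324.

[Hö] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[PS1] D. H. Phong, J. Sturm, *Test configurations for K-stability and geodesic rays*, J. Symplectic Geom. 5 (2007), 221–247; arXiv:math/0606423.

[PS2] D. H. Phong, J. Sturm, *Regularity of geodesic rays and Monge–Ampère equations*, Proc. Amer. Math. Soc. 138 (2010); arXiv:0908.0556.

[Ro] H. Rossi, *The local maximum modulus principle*, Ann. of Math. 72 (1960), 1–11.

[RWN] J. Ross, D. Witt Nyström, *Analytic test configurations and geodesic rays*, J. Symplectic Geom. 12 (2014), 125–169.

[Ry] J.-P. Rosay, *Polynomial convexity and Rossi's local maximum principle*, Michigan Math. J. 54 (2006).

[Sa] A. Sadullaev, *An estimate for polynomials on analytic sets*, Math. USSR-Izv. 20 (1983), 493–502.

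[Si] J. Siciak, *On some extremal functions and their applications in the theory of analytic functions of several complex variables*, Trans. Amer. Math. Soc. 105 (1962), 322–357.

[X] M. Xia, *Singularities in global pluripotential theory*, arXiv:2611.33697.
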